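\documentclass{amsart}
\usepackage{amssymb,bbm}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\X{{\mathbb{X}}}
\def\Ecal{{\mathcal{E}}}
\def\Dcal{{\mathcal{D}}}
\def\Gcal{{\mathcal{G}}}
\def\Mcal{{\mathcal{M}}}
\def\one{{\mathbf{1}}}
\newcommand{\indicator}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step~#1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Processor-Sharing networks with infinite variance]{The heavy traffic limit of Processor-Sharing networks with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

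\begin{document}

\begin{abstract}
We consider Processor-Sharing queues coupled through $L$ critically loaded links, with job sizes whose tails are regularly varying with index $-\alpha$, $1<\alpha<2$. We prove a functional heavy traffic limit theorem for the stationary queue length process under balanced allocations. It covers the store-and-forward allocation on every topology of full rank, and balanced fairness on every topology with local traffic. The limit is a continuous process with roughness exponent $(\alpha-1)/2$, and it is a functional of a reversible Markov process with an explicit Dirichlet form. Finally, we show that this Markov process visits the empty state if and only if $L<\alpha/(\alpha-1)$. From this threshold on, the network has no excursions away from the empty state to which one could reduce its scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the scaling limit of networks of Processor-Sharing queues whose job sizes have infinite variance. In these networks, usually called bandwidth-sharing networks, a job occupies all the links of its route at once, and the jobs of a route share equally the capacity granted to it. They were introduced by Massouli\'e and Roberts~\cite{MR} as models of data transfers, for which infinite variance is the case met in practice. The existing heavy traffic theory rests on the fact that, with finite variance, queue lengths are asymptotically linear functions of workloads. With infinite variance this fails: the workload is carried by a few huge jobs, whereas the queue length mostly counts small ones.

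For a single queue, Lambert and Simatos~\cite{LS14} proposed to get around this difficulty with excursions. They showed that a tight sequence of regenerative processes converges once its big excursions, together with their sizes and endpoints, converge. Since a busy cycle of the Processor-Sharing queue is a time-changed branching process, this identifies the only possible limit~\cite{LS15}. Neither ingredient is available in a network. Jobs on different routes are served at different speeds, so that no common time change produces a branching process. Moreover, we will see that a network with too many critical links does not empty at all on the relevant time scale.

Our main result, Theorem~\ref{thm:main}, gives the heavy traffic limit of such networks with any number of critical links. We first attach to each job a random mark $\theta$, chosen so that a large job with mark $\theta$ has an asymptotically exponential size with parameter $\theta$. In the limit, the marks of the jobs present form an infinite point measure, and the queue lengths are the densities of this measure at infinity. Points are born at a constant rate and die at a rate inversely proportional to these densities.

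This description does not determine the limit, since it also fits the process in which the densities never move. What makes them move is the conservation of work on the critical links. The heart of the proof is to show that this conservation law selects exactly one dynamics, the one with the smallest Dirichlet form domain. The argument uses neither excursions nor a branching structure.

\subsection*{Organization of the paper} Section~\ref{sec:main} presents the model, states the results and compares them with earlier work. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}: Subsection~\ref{sub:notation} gathers notation, Subsection~\ref{sub:approx} contains the key approximation result, Subsection~\ref{sub:accumulation} describes accumulation points and Subsection~\ref{sub:proof} identifies them. Section~\ref{sec:checking} checks the assumption of the theorem for the standard allocations, and Section~\ref{sec:paths} studies the roughness of the limit and its visits to the empty state.

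\section{Main result} \label{sec:main}

\subsection{Model}

There are $R$ routes and $L$ links called \emph{bottlenecks}. Link $l$ has capacity $C_l>0$, and $A_{lr}$ equals $1$ if route $r$ uses link $l$ and $0$ otherwise. We assume that the matrix $A$ has rank $L$ and no zero column. When $x\in\N^R$ jobs are present, each job of route $r$ is served at speed $\Lambda_r(x)/x_r$. The allocation $\Lambda$ is \emph{balanced}: there is a function $\Phi:\N^R\to(0,\infty)$, extended by $0$ outside $\N^R$, such that
\[ \Lambda_r(x)=\frac{\Phi(x-e_r)}{\Phi(x)} \quad\text{and}\quad A\Lambda(x)\le C. \]
These are the allocations whose stationary law depends on job sizes only through their means~\cite{BP02,BP03}. The network may have further links which are not critically loaded; they only restrict the choice of $\Phi$.

In the $n$th network, jobs arrive on route $r$ according to a Poisson process with rate $\lambda_{n,r}$, and their sizes have law $F_r$ on $(0,\infty)$, with mean $m_r$. Arrivals and sizes are all independent. The loads are $\rho_{n,r}=\lambda_{n,r}m_r$.

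\begin{assumption}
The tail $\overline F(y)=F_1((y,\infty))$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and $F_r((y,\infty))\sim\kappa_r\overline F(y)$ with $\kappa_r\in(0,\infty)$. Put
\[ t_n=1/\overline F(n) \quad\text{and}\quad q_n=t_n/n. \]
We have $\lambda_{n,r}\to\lambda_r>0$, the limiting loads $\rho_r=\lambda_rm_r$ satisfy $A\rho=C$, the sequence $q_n(\rho-\rho_n)$ is bounded, and
\[ \gamma_n:=q_n(C-A\rho_n)\to\gamma\in(0,\infty)^L. \]
\end{assumption}

Let $\widehat\Phi(z)=\sum_x\Phi(x)z^x$, where $z^x=\prod_rz_r^{x_r}$. If $\widehat\Phi(\rho_n)<\infty$, the $n$th network has a stationary version, whose queue length process $(N^n(t),t\in\R)$ satisfies
\begin{equation}\label{eq:stat}
\P(N^n(t)=x)=\Phi(x)\rho_n^x/\widehat\Phi(\rho_n).
\end{equation}
We study $Q^n(t)=N^n(t_nt)/q_n$. Throughout the paper, $p=(p_l)$ denotes a vector of $\R_+^L$ and $P=A^{\top}p$, that is, $P_r=\sum_lA_{lr}p_l$. We will say that~\eqref{h} is satisfied if $\widehat\Phi(\rho_n)<\infty$ for large $n$, if each moment of $Q^n(0)$ is bounded in $n$, and if
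\begin{equation}\label{h}\tag{\textbf{H}}
Q^n(0)\Rightarrow(\rho_rP_r)_{r}, \text{ where the $p_l$ are independent exponential with parameters $\gamma_l$.}
\end{equation}
This condition only involves the explicit law~\eqref{eq:stat}.

\subsection{Main result}

Let $\X=\{1,\dots,R\}\times[0,\infty)$, with generic point $\xi=(r,\theta)$; we write $P_\xi=P_r$ and $A_{l\xi}=A_{lr}$. With $b_r=\lambda_r\kappa_r/\Gamma(\alpha)$, define on $\X$ the measures
\[ \nu(d\xi)=b_r\theta^{\alpha-1}d\theta \quad\text{and}\quad \mu(d\xi)=b_r\theta^{\alpha-2}d\theta. \]
Draw $p$ as in~\eqref{h} and, given $p$, let $\eta$ be a Poisson point measure on $\X$ with intensity $P_\xi\,\mu(d\xi)$. Let $\pi$ be the law of $\eta$. Denote by $\eta|_K$ the restriction of $\eta$ to $\{\theta\le K\}$, and put
\[ x^K_r=\eta(\{r\}\times[0,K]) \quad\text{and}\quad M^K_r=\mu(\{r\}\times[0,K])=\frac{b_rK^{\alpha-1}}{\alpha-1}. \]
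Then $P_r=\lim_{K\to\infty}x^K_r/M^K_r$ almost surely, and $p=BP$ for a fixed left inverse $B$ of $A^\top$. We use these formulas to regard $P$ and $p$ as functions of $\eta$. They do not change when a point is added to $\eta$.

A function $f(\eta)$ is called \emph{$K$-local} if it is bounded, measurable and depends only on $\eta|_K$, and \emph{local} if it is $K$-local for some $K$. Let
\[ D_\xi f(\eta)=f(\eta+\delta_\xi)-f(\eta) \quad\text{and}\quad \Ecal(f,g)=\int\pi(D_\xi f\,D_\xi g)\,\nu(d\xi), \]
and write $\Ecal(f)=\Ecal(f,f)$. Let $\Dcal$ be the closure of the local functions for the norm $(\pi(f^2)+\Ecal(f))^{1/2}$. Then $(\Ecal,\Dcal)$ is a Dirichlet form on $L^2(\pi)$, see Subsection~\ref{sub:notation}. We denote by $(S_t)$ its semigroup and by $(U_\beta)$ its resolvent.

\begin{theorem}\label{thm:main}
Assume that~\eqref{h} is satisfied. There is a stationary Markov process $(\eta(t))$ with marginal law $\pi$ and semigroup $(S_t)$, such that each $\eta(\cdot)|_K$ is a right-continuous step process and $p(t):=p(\eta(t))$ is continuous. Moreover, in the $J_1$ topology,
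\[ Q^n\Rightarrow\Big(\rho_r\sum_lA_{lr}\,p_l(\cdot)\Big)_{1\le r\le R}. \]
\end{theorem}

The law of $p(\cdot)$ depends only on $A$, $\gamma$, $\alpha$ and $b$. In particular it is the same for all allocations satisfying~\eqref{h}. No density or lattice condition is placed on the $F_r$.

\subsection{Applications and earlier work} \label{sub:context}

The two standard balanced allocations are \emph{balanced fairness} and the \emph{store-and-forward} allocation~\cite{BP03,BP04}; their definitions are recalled in Section~\ref{sec:checking}. As in~\cite{KKLW}, we say that there is \emph{local traffic} if for each bottleneck $l$ there is a route $r(l)$ whose only bottleneck is $l$.

\begin{theorem}\label{thm:examples}
Condition~\eqref{h}, and hence the conclusion of Theorem~\ref{thm:main}, holds for the store-and-forward allocation. If there is local traffic, it also holds for balanced fairness.
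\end{theorem}

This includes proportional fairness on the linear network with equal capacities, where it coincides with balanced fairness~\cite{BP03}. The next result shows that the limit is not a diffusion, and determines when the network empties.

\begin{theorem}\label{thm:paths}
The process of Theorem~\ref{thm:main} has the following properties.
\begin{enumerate}
\item For each $l$, $\E[(p_l(t)-p_l(0))^2]$ is bounded above and below by positive multiples of $t^{\alpha-1}$ for $0<t\le1$. The paths of $p$ are locally H\"older continuous of every order smaller than $(\alpha-1)/2$.
\item If $L<\alpha/(\alpha-1)$, then almost surely $\eta(t)=0$ at arbitrarily large times. If $L\ge\alpha/(\alpha-1)$, then almost surely $\eta(t)\ne0$ for all $t$, and for each $T$ the probability that the $n$th network empties during $[0,t_nT]$ tends to $0$.
\end{enumerate}
\end{theorem}

Let us compare these results with what is known. With finite variance, the limit of a single Processor-Sharing queue was obtained by Gromoll~\cite{Gromoll} and by Lambert, Simatos and Zwart~\cite{LSZ}. For networks under proportional fairness, diffusion limits are due to Kang et al.~\cite{KKLW} for exponential sizes (see also Ye and Yao~\cite{YY}) and to Vlasiou, Zhang and Zwart~\cite{VZZ} for phase-type sizes. The last paper points to infinite variance as the practically relevant case left open. For one queue with infinite variance, Lambert and Simatos~\cite{LS15} proved convergence of big busy cycles for Pareto sizes, and uniqueness but not existence of accumulation points. Xu~\cite{Xu} described the underlying local times by a stochastic Volterra equation, and Zwart~\cite{Zwart} lists open questions on the single queue. We know of no functional limit theorem with infinite variance for a Processor-Sharing network with several bottlenecks, which is the purpose of Theorem~\ref{thm:main}.

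Several tools are borrowed. Approximating heavy tails by mixtures of exponentials is classical~\cite{FW}. Poisson departures were used for tightness in~\cite{LSZ}; we apply this idea at every scale of job sizes. The forward--backward martingale estimate goes back to~\cite{KV,LZ}, and its use to prove uniqueness of a stationary limit is in the spirit of energy solutions~\cite{GP}. The proof of Proposition~\ref{prop:approx} is modelled on the classical proof that smooth functions are dense in a Sobolev space: translate inwards, then estimate a commutator. The product form of the store-and-forward allocation and its comparison with balanced fairness are known~\cite{BP04,KMW}.

Two restrictions should be stated. We only treat networks in equilibrium, and we do not treat proportional fairness on a general topology, where it is not balanced.

\section{Proof} \label{sec:proof}

\subsection{Notation and preliminaries} \label{sub:notation}

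\begin{notation}
We write $\norm{\cdot}$ for the norm of $L^2(\pi)$, $\norm{\cdot}_j$ for that of $L^j(\P)$ and $|\cdot|$ for the $\ell^1$ norm of a vector. The relation $\lesssim$ hides a constant which does not depend on $n$ or $K$, and $\asymp$ means that it holds both ways.
\end{notation}

Mecke's formula~\cite[Theorem~4.1]{LP}, applied conditionally on $p$, reads
\begin{equation}\label{eq:mecke}
\pi\Big(\sum_{\xi\in\eta}f(\xi,\eta-\delta_\xi)\Big)=\int\pi\big(P_\xi f(\xi,\eta)\big)\,\mu(d\xi).
\end{equation}
Since $P_\xi>0$ almost surely, it shows that $D_\xi f$ is well defined $\nu\otimes\pi$-almost everywhere for $f\in L^2(\pi)$. By Fatou's lemma, $\Ecal$ is closed on $\{f\in L^2(\pi):\Ecal(f)<\infty\}$. Local functions have finite energy, are dense in $L^2(\pi)$ and are stable under normal contractions, which decrease $\Ecal$. Hence $(\Ecal,\Dcal)$ is a Dirichlet form~\cite[Chapters~1 and~3]{FOT}. We will use the following consequence of the Banach--Saks theorem: an $L^2(\pi)$-limit of elements of $\Dcal$ with bounded energies belongs to $\Dcal$.

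Define
\[ Z^K_l=\sum_rA_{lr}\Big(\frac{x^K_r}{P_r}-M^K_r\Big) \quad\text{and}\quad G^K_lf=\int_{\theta>K}A_{l\xi}\,D_\xi f\,\mu(d\xi). \]
By~\eqref{eq:mecke}, $Z^K_l\in L^1(\pi)$ and, for bounded $f$ and $K<K'$,
\begin{equation}\label{eq:Z}
\pi\big(f(Z^{K'}_l-Z^K_l)\big)=\int_{K<\theta\le K'}A_{l\xi}\,\pi(D_\xi f)\,\mu(d\xi).
\end{equation}
Since $\mu=\theta^{-1}\nu$ and $\alpha<2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:G}
\Big\lVert\int_{\theta>K}|D_\xi f|\,\mu(d\xi)\Big\rVert^2\le\Ecal(f)\int_{\theta>K}\theta^{-2}\nu(d\xi)\lesssim K^{\alpha-2}\Ecal(f).
\end{equation}

We use two classical properties of stationary balanced networks, see~\cite[Chapter~3]{Kelly} and~\cite{BP02,Zachary}.
\begin{itemize}
\item[(F1)] Given $N^n(t)$, the jobs present are independent. The size $y$ and attained service $a$ of a job of route $r$ have law $m_r^{-1}\indicator{0<a<y}F_r(dy)\,da$.
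\item[(F2)] The family of triples (route, arrival time, departure time) keeps its law when time is reversed and arrivals are exchanged with departures.
\end{itemize}
For mixtures of Erlang laws, both follow from Kelly's lemma, the reversed chain being the same network with the phases of each job run backwards. The general case follows by weak approximation of the $F_r$. The size of a job is the integral of its speed, so sizes may be added to the triples in (F2). In particular, departures with their sizes form a Poisson process with the same intensity as arrivals.

\subsection{Approximation by local functions} \label{sub:approx}

Call $f\in L^2(\pi)$ \emph{admissible} if $\Ecal(f)<\infty$ and if, for all $K$ and $l$, all $K$-local $\phi$ and all $\psi\in C_c^\infty((0,\infty)^L)$,
\begin{equation}\label{eq:adm}
\pi\Big(f\phi\,\big[\partial_l\psi(p)+\psi(p)(Z^K_l-\gamma_l)\big]\Big)+\pi\big(\phi\,\psi(p)\,G^K_lf\big)=0.
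\end{equation}
Write $f_K(p,\eta|_K)=\pi(f\mid p,\eta|_K)$. The next lemma says that an admissible function depends on $p$ only through the points of $\eta$.

\begin{lemma}\label{lemma:adm}
A function $f\in L^2(\pi)$ of finite energy is admissible if and only if, for all $K$ and $l$ and almost every $\eta|_K$, we have $\partial f_K/\partial p_l=(G^K_lf)_K$ in the sense of distributions on $(0,\infty)^L$. Every $f\in\Dcal$ is admissible.
\end{lemma}

\begin{proof}
Take as reference measure the product of Lebesgue measure and of the law of a Poisson measure with intensity $\mu$ on $\{\theta\le K\}$. Then $(p,\eta|_K)$ has a density $w$ proportional to
\begin{equation}\label{eq:w}
e^{-c\cdot p}\prod_rP_r^{x^K_r}, \quad\text{where } c_l=c_l(K)=\gamma_l+\sum_rA_{lr}M^K_r.
\end{equation}
Since $\partial_l\log w=Z^K_l-\gamma_l$, the left side of~\eqref{eq:adm} is the integral of $\phi\,[f_K\,\partial_l(\psi w)+(G^K_lf)_K\,\psi w]$ against the reference measure. The function $\phi$ is arbitrary, $\psi$ may be restricted to a countable dense set, and $w$ is smooth and positive in $p$. This gives the equivalence.

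If $f$ is local, $f_K$ is the mean of $f(\eta|_K+\eta')$, where $\eta'$ is Poisson with intensity $P_\xi\,\mu(d\xi)$ on $\{\theta>K\}$. Differentiating with respect to the intensity~\cite[Chapter~19]{LP} gives $\partial_lf_K=(G^K_lf)_K$. Finally, both terms of~\eqref{eq:adm} are continuous for the norm of $\Dcal$, by~\eqref{eq:G}.
\end{proof}

The following converse is the source of uniqueness in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:approx}
If $v$ is bounded and admissible, and vanishes on $\{|p|>a\}$ for some $a<\infty$, then $v\in\Dcal$.
\end{prop}

\begin{proof}
We may assume that $|v|\le1$. For $\varepsilon>0$ let $\pi^\varepsilon=\pi(\,\cdot\mid p_l>\varepsilon\text{ for all }l)$, so that $\pi^\varepsilon\le e^{\varepsilon|\gamma|}\pi$. Let $\Ecal^\varepsilon$ be defined like $\Ecal$, with $\pi^\varepsilon$ in place of $\pi$. The local functions $g_K=\pi^\varepsilon(v\mid\eta|_K)$ converge to $v$ in $L^2(\pi^\varepsilon)$ by martingale convergence. In the first two steps we show that
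\begin{equation}\label{eq:commutator}
\sup_{K\ge1}\Ecal^\varepsilon(g_K)<\infty.
\end{equation}
In these steps constants may depend on $\varepsilon$ and $a$, and we write $M=K^{\alpha-1}$.

\step{1} Under $\pi^\varepsilon$, the conditional law of $p$ given $\eta|_K$ depends only on $x=x^K$. It is the probability $\varpi_x$ on $(\varepsilon,\infty)^L$ with density proportional to~\eqref{eq:w}. Thus $g_K=\varpi_x(v_K)$ and $\varpi_{x+e_r}(dp)=P_r\varpi_x(dp)/\varpi_x(P_r)$. For $\xi=(r,\theta)$ with $\theta\le K$ we get
\begin{equation}\label{eq:split}
D_\xi g_K=\frac{\varpi_x\big(P_r\,(D_\xi v)_K\big)}{\varpi_x(P_r)}+\frac{\Cov_{\varpi_x}(v_K,P_r)}{\varpi_x(P_r)},
\end{equation}
while $D_\xi g_K=0$ for $\theta>K$. We have $P_r\ge\varepsilon$ under $\varpi_x$, and $P_r\le a$ wherever $v_K$ or $(D_\xi v)_K$ is not zero. By Jensen's inequality, the first term of~\eqref{eq:split} contributes at most $(a/\varepsilon)^2\Ecal^\varepsilon(v)$ to the squared $L^2(\nu\otimes\pi^\varepsilon)$ norm.

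\step{2} Let $\Delta_r$ be the second term of~\eqref{eq:split}. Say that $x$ is \emph{good} if $\varepsilon M^K_r/2\le x_r\le2aM^K_r$ for every $r$. We always have $|\Delta_r|\le(1+a/\varepsilon)\,\varpi_x(|p|\le a)$. The exponential bounds for Poisson variables therefore give, for some $\delta>0$,
\[ \pi^\varepsilon(\Delta_r^2;\,x\text{ not good})\lesssim\pi^\varepsilon(|p|\le a,\ x\text{ not good})\lesssim e^{-\delta M}. \]

Now let $x$ be good. The density of $\varpi_x$ is $e^{-V}$, where the Hessian of $V$ is $\sum_sx_sP_s^{-2}A_{\cdot s}A_{\cdot s}^\top$. Because $A$ has rank $L$, this matrix is at least a constant times $M|p|^{-2}$ times the identity. The Brascamp--Lieb inequality~\cite{BL} states that $\Var(u)\le\varpi_x(\nabla u\cdot(\mathrm{Hess}\,V)^{-1}\nabla u)$ for a strictly convex $V$ on a convex domain; it extends by approximation to square integrable $u\in H^1_{\mathrm{loc}}$. Hence
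\[ \Var_{\varpi_x}(u)\lesssim M^{-1}\varpi_x\big(|p|^2|\nabla u|^2\big). \]
By Lemma~\ref{lemma:adm} this applies to $u=v_K$, whose gradient vanishes for $|p|>a$. It also applies to $u=P_r$. To bound $\varpi_x(|p|^2)$, expand $\prod_sP_s^{x_s}$ in powers of the $p_l-\varepsilon$. This shows that the law of $(p_l-\varepsilon)_l$ is a mixture of products of Gamma laws with shapes at most $|x|+1\lesssim M$ and rates $c_l\gtrsim M$, so that $\varpi_x(|p|^2)\lesssim1$. Consequently
\[ \Delta_r^2\le\varepsilon^{-2}\Var_{\varpi_x}(v_K)\Var_{\varpi_x}(P_r)\lesssim M^{-2}\varpi_x(|\nabla v_K|^2). \]
By Lemma~\ref{lemma:adm} and~\eqref{eq:G}, $\pi^\varepsilon(|\nabla v_K|^2)\lesssim K^{\alpha-2}\Ecal(v)$. Since $\nu(\theta\le K)\asymp K^\alpha$, the total contribution of the second term is at most a constant times
\[ K^\alpha\big(K^{2-2\alpha}K^{\alpha-2}\Ecal(v)+e^{-\delta M}\big)\lesssim\Ecal(v)+1. \]
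This proves~\eqref{eq:commutator}.

\step{3} Let $\tau_\varepsilon f(\eta)=\E f(\eta+\eta')$, where $\eta'$ is Poisson with intensity $\varepsilon\sum_lA_{l\xi}\,\mu(d\xi)$. If $\eta$ has law $\pi$ and is independent of $\eta'$, then $\eta+\eta'$ has law $\pi^\varepsilon$, by the lack of memory of the exponential law. Since $\tau_\varepsilon$ commutes with $D_\xi$, Jensen's inequality gives
\[ \norm{\tau_\varepsilon f}^2\le\pi^\varepsilon(f^2) \quad\text{and}\quad \Ecal(\tau_\varepsilon f)\le\Ecal^\varepsilon(f). \]
So the local functions $\tau_\varepsilon g_K$ have bounded energies and converge to $\tau_\varepsilon v$ in $L^2(\pi)$, whence $\tau_\varepsilon v\in\Dcal$. Finally, $\Ecal(\tau_\varepsilon v)\le e^{\varepsilon|\gamma|}\Ecal(v)$ and $\tau_\varepsilon v\to v$ in $L^2(\pi)$ as $\varepsilon\to0$. Indeed, this convergence is clear for local functions, and the operators $\tau_\varepsilon$, $\varepsilon\le1$, are uniformly bounded. Thus $v\in\Dcal$.
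\end{proof}

\subsection{Accumulation points} \label{sub:accumulation}

From now until the end of the section we assume~\eqref{h}. Time is divided by $t_n$, and sizes and amounts of service by $n$. In these units, a job of route $r$ is served at speed
\[ \sigma^n_r(t)=\Lambda_r(N^n(t_nt))/Q^n_r(t). \]
We write $N=N^n(0)$. By~\eqref{eq:stat}, for every bounded $f$,
\begin{equation}\label{eq:shift}
\E[\Lambda_r(N)f(N)]=\rho_{n,r}\,\E[f(N+e_r)].
\end{equation}

\begin{lemma}\label{lemma:tight}
The sequence $(Q^n)$ is C-tight. Every accumulation point $Q$ satisfies $\norm{Q(t)-Q(0)}_j\lesssim t^{(\alpha-1)/2}$ for $t\le1$, for each $j\geq2$.
\end{lemma}

\begin{proof}
Fix a route $r$ and $1/n\le t\le1$, and put $u=t\overline F(nt)/\overline F(n)$. Let $V(s)$ be the number of jobs of route $r$ present at time $s$ whose original size exceeds $nt$. By (F1), given $Q^n(s)$, this is a binomial variable with parameters $q_nQ^n_r(s)$ and $\vartheta$, where $q_n\vartheta\asymp u$ by Karamata's theorem~\cite{BGT}. The moment bounds in~\eqref{h} and Rosenthal's inequality give
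\[ \norm{V(s)-q_n\vartheta Q^n_r(s)}_j\lesssim1+u^{1/2}. \]
By (F2), $V(t)-V(0)$ is the difference of two Poisson variables with the same mean, and this mean is of order $u$. Hence also $\norm{V(t)-V(0)}_j\lesssim1+u^{1/2}$. Dividing by $q_n\vartheta$,
\[ \norm{Q^n_r(t)-Q^n_r(0)}_j\lesssim u^{-1}+u^{-1/2}. \]
For fixed $t$ we have $u\to t^{1-\alpha}$, which gives the second claim.

Fix $0<h<(\alpha-1)/2$. By Potter's bounds the right side above is $\lesssim t^h$, and $q_n\gtrsim n^{2h}$. For $1/t_n\le t\le1/n$, counting all arrivals and departures gives
\[ \norm{Q^n_r(t)-Q^n_r(0)}_j\lesssim(t_nt)^{1/2}/q_n=(nt/q_n)^{1/2}\lesssim t^h. \]
By Kolmogorov's criterion, the linear interpolations of $Q^n$ on the grid of mesh $1/t_n$ are tight. In each cell the numbers of arrivals and of departures are Poisson with bounded means. So on a compact time interval the interpolation error has $L^j$ norm $\lesssim t_n^{1/j}/q_n$, which tends to $0$ when $j$ is large.
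\end{proof}

\begin{lemma}\label{lemma:rates}
For each $r$, $\Lambda_r(N)\to\rho_r$ in $L^1$.
\end{lemma}

\begin{proof}
Let $d$ be the $\ell^1$ distance between laws on $\N^R$. By~\eqref{eq:shift}, $\E|\Lambda_r(N)/\rho_{n,r}-1|=d(N+e_r,N)$. Choose a bottleneck $l$ on route $r$, and let $X_1,X_2,\dots$ be independent, with $\P(X_i=e_s)=A_{ls}\rho_{n,s}/(A\rho_n)_l$. By~\eqref{eq:shift}, the law of $N+X_1$ has density $(A\Lambda)_l/(A\rho_n)_l\le1+O(1/q_n)$ with respect to that of $N$. Hence $d(N+X_1,N)\lesssim1/q_n$. Let $V=X_1+\dots+X_\tau$, with $\tau$ independent and uniform on $\{1,\dots,j\}$. Then
\[ d(N+e_r,N)\lesssim j/q_n+d(V+e_r,V). \]
For $x$ in the support of $V$ with $|x|\ge2$, the ratio $\P(V+e_r=x)/\P(V=x)$ equals $x_r/(|x|\,\P(X_1=e_r))$. So $d(V+e_r,V)\lesssim j^{-1/2}$. Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

We now introduce the marks. A job of rescaled size $z$ receives an independent mark $\theta$ with the Gamma law of shape $\alpha+1$ and rate $z$. Its \emph{type} is $\xi=(r,\theta)$. Let $\Pi_{n,r}$ be $t_n\lambda_{n,r}$ times the law of the rescaled size on route $r$. Arrivals then have intensity $dt\,d\xi\,k_n(\xi,dz)$, where $d\xi$ is Lebesgue measure on $\X$ and
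\[ k_n(\xi,dz)=\frac{z^{\alpha+1}\theta^\alpha e^{-\theta z}}{\Gamma(\alpha+1)}\,\Pi_{n,r}(dz). \]
By Karamata's theorem, $\int g\,d\Pi_{n,r}\to\alpha\lambda_r\kappa_r\int g(z)z^{-1-\alpha}dz$ for every continuous $g$ with $|g(z)|\lesssim z\wedge z^2$. It follows that, for $\theta>0$,
\begin{equation}\label{eq:k}
k_n(\xi,dz)\to k(\xi,dz):=b_r\theta^{\alpha-1}\cdot\theta e^{-\theta z}dz
\end{equation}
weakly and with all moments. It also follows that the integrals of $1$, $z$ and $\theta z^2$ over $\{\theta\le K\}$, and of $z^2$ over $\{\theta>K\}$, converge when taken against $d\xi\,k_n(\xi,dz)$. In particular the measures
\[ \nu_n(d\xi)=d\xi\int k_n(\xi,dz) \quad\text{and}\quad \mu_n(d\xi)=d\xi\int z\,k_n(\xi,dz) \]
converge to $\nu$ and $\mu$ in total variation on $\{\theta\le K\}$. By (F1), the mean measure of the triples (type, size, attained service) of the jobs present is
\begin{equation}\label{eq:mean}
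\rho_{n,r}^{-1}\,\E[Q^n_r(0)]\ \indicator{0<a<z}\,d\xi\,k_n(\xi,dz)\,da.
\end{equation}

Let $\eta^n(t)$ be the point measure of the types of the jobs present at time $t$. Let $J^{n,+}$ and $J^{n,-}$ be the point measures of the pairs (time, type) of arrivals and of departures. Both are Poisson with intensity $dt\,\nu_n(d\xi)$. The unused capacity of link $l$ is recorded by the random measure
\[ Y^n_l(dt)=q_n\big(C_l-(A\Lambda)_l(N^n(t_nt))\big)\,dt, \]
whose mean is $\gamma_{n,l}\,dt$ by~\eqref{eq:shift}. With the vague topology on measures, the sequence $(Q^n,\eta^n(0),J^{n,+},J^{n,-},Y^n)$ is tight. Let $(Q,\eta(0),J^+,J^-,Y)$ be an accumulation point. By Skorohod's theorem we may assume that the convergence is almost sure along a subsequence. Define $\eta(t)$, $t\in\R$, from $\eta(0)$ by adding the atoms of $J^+$ and removing those of $J^-$. Write $Y_l(t)=Y_l((0,t])$. For each fixed $t$, almost surely $\eta^n(t)\to\eta(t)$ and $Y^n_l(t)\to Y_l(t)$, because stationary random measures do not charge fixed times.

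\begin{prop}\label{prop:limit}
Every accumulation point has the following properties.
\begin{enumerate}
\item[(a)] The process $\eta$ is stationary and invariant under time reversal, with marginal law $\pi$. Almost surely, $x^K_r(\eta(t))/M^K_r\to Q_r(t)/\rho_r$ locally uniformly in $t$. Thus $Q_r(t)=\rho_rP_r(t)$ for all $t$, where $P(t)=P(\eta(t))$.
\item[(b)] No two atoms of $J^++J^-$ occur at the same time.
\item[(c)] In the natural filtration of $\eta$, the compensators of $J^+$ and $J^-$ are $dt\,\nu(d\xi)$ and $dt\,\theta P_\xi(t)^{-1}\eta(t)(d\xi)$.
\item[(d)] The measure $Y_l$ is carried by $\{t:p_l(t)=0\}$, and for each $t\geq0$,
\[ \int_0^tZ^K_l(\eta(s))\,ds\to\gamma_lt-Y_l(t)\quad\text{in $L^1$ as $K\to\infty$.} \]
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Proof of} (a). Stationarity and (F2) pass to the limit. Given $N$, the types on route $r$ are independent with law $\mu_n(\{r\}\times\cdot)/(q_n\rho_{n,r})$. Poisson approximation and~\eqref{h} show that $\eta(0)$ has law $\pi$ and that $Q_r(0)=\rho_rP_r(\eta(0))$. For integer $K$, consider a grid of mesh $K^{-\alpha}$ in a compact time interval. At a grid point, $x^K_r/M^K_r-Q_r/\rho_r$ has $j$th moment $\lesssim K^{-j(\alpha-1)/2}$. Within a cell, $x^K_r$ changes by at most the sum of two Poisson variables with bounded means. For large $j$ the series $\sum_KK^{\alpha-j(\alpha-1)/2}$ converges. The Borel--Cantelli lemma and the continuity of $Q$ give uniform convergence along the integers, and monotonicity in $K$ gives it in general.

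\smallskip
\textit{Proof of} (b). Each of $J^+$ and $J^-$ is Poisson, so we only have to separate arrivals from departures. Fix $K$ and $T$, and call a job \emph{visible} if its mark is at most $K$. As future arrivals are independent of the past, the probability that some visible departure in $[-T,T]$ is followed within time $\delta$ by a visible arrival is $O(\delta)$.

For the opposite order, recall that a Poisson arrival finds the network in its stationary state. Use~\eqref{h}, \eqref{eq:k} and~\eqref{eq:mean}. If $\varepsilon$ is small then, with probability close to $1$ for all large $n$, just after each visible arrival in $[-T,T]$ all the $Q^n_r$ exceed $2\varepsilon$ and all visible jobs have residual size larger than $\varepsilon$. By C-tightness, if $\delta$ is small then with probability close to $1$ the $Q^n_r$ stay above $\varepsilon$ during the next $\delta$ units of time. Speeds are then at most $|C|/\varepsilon$, so no visible job leaves within time $\delta\wedge(\varepsilon^2/|C|)$. This proves (b).

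\smallskip
\textit{Proof of} (c). The claim on $J^+$ follows from the independence of future arrivals from the past. For $J^-$, we first note that for every $t$ and $K$,
\begin{equation}\label{eq:speed}
x^K_r(\eta^n(t))\,\sigma^n_r(t)\to x^K_r(\eta(t))/P_r(t)\quad\text{in }L^1.
\end{equation}
Indeed, convergence in probability follows from Lemma~\ref{lemma:rates}. The means are $\mu_n(\{r\}\times[0,K])$ and $M^K_r$, so Scheff\'e's lemma applies. By dominated convergence,~\eqref{eq:speed} may be integrated over bounded time intervals.

Let $h$ be continuous on $\X$ and supported in $\{\theta\le K\}$. Denote by $\zeta_i(t)$ the residual size of job $i$, and let $\Theta^n(t)=\sum_ih(\xi_i)(1-\theta_i\zeta_i(t))$, the sum being over the jobs present. For $s<t$,
\begin{multline}\label{eq:corrector}
\int_{(s,t]\times\X}h\,dJ^{n,-}-\int_s^t\sum_{\xi\in\eta^n(u)}h(\xi)\,\theta\,\sigma^n_r(u)\,du\\
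=\Theta^n(s)-\Theta^n(t)+\sum_{i\text{ arriving in }(s,t]}h(\xi_i)(1-\theta_iz_i).
\end{multline}
Let $\Gcal^n_t$ be generated by the types, arrival times and departure times observed up to time $t$. The last sum is independent of $\Gcal^n_s$, and its mean is $(t-s)\int h\,(d\nu_n-\theta\,d\mu_n)\to0$. Given $\Gcal^n_t$, a job present with type $\xi$ and attained service $a$ has a size with law proportional to $\indicator{z>a}k_n(\xi,dz)$, because the allocation does not look at sizes. So by~\eqref{eq:mean},
\[ \E\big|\E[\Theta^n(t)\mid\Gcal^n_t]\big|\lesssim\int_{\theta\le K}d\xi\int_0^\infty da\,\Big|\int_{z>a}\big(1-\theta(z-a)\big)k_n(\xi,dz)\Big|. \]
The integrand tends to $0$ by~\eqref{eq:k} and the lack of memory. It is dominated by $\int_{z>a}(1+\theta(z-a))k_n(\xi,dz)$, which converges pointwise and whose integral converges to the integral of its limit. Hence the right side tends to $0$.

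Now multiply~\eqref{eq:corrector} by a bounded continuous function of $\eta^n$ at finitely many times before $s$, and take expectations. The right side tends to $0$, and the left side converges by~\eqref{eq:speed}. This proves (c).

\smallskip
\textit{Proof of} (d). Let $f\in C^\infty_c(\R^R)$ be nonnegative and put $\tilde f(p)=f((\rho_rP_r)_r)$. By~\eqref{eq:shift},
\[ \E\int_0^1f(Q^n(t))\,Y^n_l(dt)=\gamma_{n,l}\,\E f\Big(\frac N{q_n}\Big)-q_n\sum_rA_{lr}\rho_{n,r}\,\E\Big[f\Big(\frac{N+e_r}{q_n}\Big)-f\Big(\frac N{q_n}\Big)\Big]. \]
By~\eqref{h} this tends to $\gamma_l\pi(\tilde f)-\pi(\partial_l\tilde f)$. An integration by parts shows that this limit is $0$ if $\tilde f$ vanishes on $\{p_l=0\}$. The claim on the support of $Y_l$ follows by Fatou's lemma and stationarity.

Let $W(t)$ be the total residual size of the jobs that use link $l$ and have a mark larger than $K$. Let $\Mcal(t)$ be the work brought by such jobs during $(0,t]$, minus its mean. Link $l$ provides the total amount of service $q_nC_lt-Y^n_l(t)$ during $(0,t]$. Conservation of work therefore reads
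\begin{multline*}
\int_0^t\sum_rA_{lr}\Big(x^K_r(\eta^n(s))\,\sigma^n_r(s)-\mu_n(\{r\}\times[0,K])\Big)ds-\gamma_{n,l}t+Y^n_l(t)\\
=W(t)-W(0)-\Mcal(t).
\end{multline*}
By~\eqref{eq:mean}, both $\E W(0)$ and $\E[\Mcal(t)^2]/t$ are at most a constant times $\int_{\theta>K}d\xi\int z^2k_n(\xi,dz)$, whose limit is of order $K^{\alpha-2}$. By~\eqref{eq:speed} and Fatou's lemma,
\[ \E\Big|\int_0^tZ^K_l(\eta(s))\,ds-\gamma_lt+Y_l(t)\Big|\lesssim K^{\alpha-2}+(tK^{\alpha-2})^{1/2}, \]
which tends to $0$ since $\alpha<2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sub:proof}

We keep the accumulation point of the previous subsection. Call \emph{field} a bounded measurable function $\Xi(\xi,\eta)$ which, for some $K$, vanishes for $\theta>K$ and depends only on $(\xi,p,\eta|_K)$. Fields are dense in $L^2(\nu\otimes\pi)$, whose norm we also denote by $\norm{\cdot}$. Put
\[ \dv\Xi(\eta)=\int\Xi(\xi,\eta)\,\nu(d\xi)-\sum_{\xi\in\eta}\frac{\theta}{P_\xi}\,\Xi(\xi,\eta-\delta_\xi). \]
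By~\eqref{eq:mecke}, for bounded $f$,
\begin{equation}\label{eq:div}
\pi(f\dv\Xi)=-\int\pi\big(D_\xi f\ \Xi(\xi,\cdot)\big)\,\nu(d\xi).
\end{equation}
Let
\[ I(t)=\int_{(0,t]\times\X}\Xi(\xi,\eta(s-))\,J^+(ds,d\xi)-\int_{(0,t]\times\X}\Xi(\xi,\eta(s))\,J^-(ds,d\xi). \]
If $g$ is local and $\Xi=Dg$, then $I(t)=g(\eta(t))-g(\eta(0))$.

\begin{lemma}\label{lemma:LZ}
For every field, $\Mcal(t)=I(t)-\int_0^t\dv\Xi(\eta(s))\,ds$ is a martingale with $\E[\Mcal(t)^2]=2t\norm{\Xi}^2$. Moreover, with a universal constant,
\[ \Big\lVert\sup_{t\le T}\Big|\int_0^t\dv\Xi(\eta(s))\,ds\Big|\Big\rVert_2\lesssim T^{1/2}\norm{\Xi}. \]
\end{lemma}

\begin{proof}
The first claim follows from (b), (c) and~\eqref{eq:mecke}. Let $\widetilde\Mcal$ be the same martingale for the process reversed at time $T$, which has the same law. Reversal exchanges $J^+$ and $J^-$, so it changes the sign of the increments of $I$. Therefore
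\[ 2\int_0^t\dv\Xi(\eta(s))\,ds=-\Mcal(t)-\big(\widetilde\Mcal(T)-\widetilde\Mcal(T-t)\big), \]
first for fixed $t$ and then for all $t$ outside a countable set. Doob's inequality concludes.
\end{proof}

We now identify the accumulation point, in four steps.

\step{1} We show that for every local $\phi$, as $K\to\infty$,
\begin{equation}\label{eq:conservation}
\int_0^T\phi(\eta(t))\,Z^K_l(\eta(t))\,dt\to\int_0^T\phi(\eta(t))\,\big(\gamma_l\,dt-Y_l(dt)\big)\quad\text{in }L^1.
\end{equation}
Let $\phi$ be $K$-local and $K'>K$. The field $\Xi=\phi\,A_{l\xi}\,\theta^{-1}\indicator{K<\theta\le K'}$ satisfies $\dv\Xi=\phi\,(Z^K_l-Z^{K'}_l)$ and $\norm{\Xi}^2\lesssim K^{\alpha-2}$. By Lemma~\ref{lemma:LZ}, the left side of~\eqref{eq:conservation} is Cauchy in $L^1$, even uniformly on compact sets of $T$. Taking $\phi=1$, we see that the convergence in (d) is locally uniform in $t$, in probability. This identifies the limit for general $\phi$, because $\phi(\eta(\cdot))$ is a step function.

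\step{2} Let $\Psi$ be any bounded random variable and let $T>0$. By stationarity there is a function $v=v_{\Psi,T}$, with $|v|\le T\sup|\Psi|$ and $\norm{v}\le T\norm{\Psi}_2$, such that
\[ \pi(vf)=\E\Big[\Psi\int_0^Tf(\eta(t))\,dt\Big],\qquad f\in L^1(\pi). \]
Lemma~\ref{lemma:LZ} gives $|\pi(v\dv\Xi)|\lesssim T^{1/2}\norm{\Psi}_2\norm{\Xi}$ for every field. In view of~\eqref{eq:div},
\begin{equation}\label{eq:energy}
\Ecal(v_{\Psi,T})\lesssim T\norm{\Psi}_2^2.
\end{equation}

\step{3} We show that $v$ is admissible. Put $\Upsilon(f)=\E[\Psi\int_0^Tf(\eta(t))\,Y_l(dt)]$. Let $\phi'$ be $K'$-local. Multiply~\eqref{eq:conservation} by $\Psi$ and take expectations. Since $D_\xi(v\phi')=\phi'D_\xi v$ for $\theta>K'$, formulas~\eqref{eq:Z} and~\eqref{eq:G} give
\begin{equation}\label{eq:star}
\pi\big(v\phi'(Z^{K'}_l-\gamma_l)\big)+\pi\big(\phi'\,G^{K'}_lv\big)=-\Upsilon(\phi').
\end{equation}
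Now let $K$, $\phi$ and $\psi$ be as in~\eqref{eq:adm}, with $\psi$ extended by $0$ to $\R^L$. For $K'>K$ take $\phi'=\phi\chi$, where
\[ \chi=\psi(B\widehat P) \quad\text{and}\quad \widehat P_r=\frac{x^{K'}_r-x^K_r}{M^{K'}_r-M^K_r}. \]
Using~\eqref{eq:Z} again, between $K$ and $K'$, we can rewrite~\eqref{eq:star} as
\begin{multline*}
\pi\big(v\phi\chi(Z^K_l-\gamma_l)\big)+\int_{\theta>K}A_{l\xi}\,\pi\big(\phi\,\chi(\eta+\delta_\xi)\,D_\xi v\big)\,\mu(d\xi)\\
+\int_{K<\theta\le K'}A_{l\xi}\,\pi(v\phi\,D_\xi\chi)\,\mu(d\xi)=-\Upsilon(\phi\chi).
\end{multline*}
Let $K'\to\infty$, so that $\chi\to\psi(p)$. By dominated convergence, the first two terms tend to $\pi(v\phi\psi(p)(Z^K_l-\gamma_l))$ and $\pi(\phi\psi(p)G^K_lv)$. By Taylor's formula, the third term equals
\[ \sum_rA_{lr}\,\pi\big(v\phi\,\nabla\psi(B\widehat P)\cdot Be_r\big)+o(1), \]
which tends to $\pi(v\phi\,\partial_l\psi(p))$ because $\sum_rA_{lr}Be_r=BA^\top e_l=e_l$. Finally, by (a) we have $\chi(\eta(t))\to\psi(p(t))$ for all $t$, and by (d) this limit vanishes $Y_l$-almost everywhere. So $\Upsilon(\phi\chi)\to0$, and we obtain~\eqref{eq:adm}.

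\step{4} Let $\Psi_a=\Psi\indicator{\sup_{[0,T]}|p|\le a}$. Then $v_{\Psi_a,T}$ is bounded, admissible and vanishes on $\{|p|>a\}$, so it belongs to $\Dcal$ by Proposition~\ref{prop:approx}. As $a\to\infty$, it converges to $v_{\Psi,T}$ in the norm of $\Dcal$, by linearity in $\Psi$ and~\eqref{eq:energy}. Hence $v_{\Psi,T}\in\Dcal$. For $\beta>0$, the bounded function $u=\int_0^\infty\beta e^{-\beta T}v_{\Psi,T}\,dT$ therefore belongs to $\Dcal$ as well, and it satisfies
\[ \pi(uf)=\int_0^\infty e^{-\beta t}\,\E[\Psi f(\eta(t))]\,dt. \]

Assume now that $\Psi$ is a function of $(\eta(s),s\le0)$, and write $\E[\Psi\mid\eta(0)]=u_0(\eta(0))$. For local $g$, the martingale of Lemma~\ref{lemma:LZ} with $\Xi=Dg$ and formula~\eqref{eq:div} give
\[ \beta\,\pi(ug)+\Ecal(u,g)=\pi(u_0g). \]
Local functions are dense in $\Dcal$ and $u\in\Dcal$, so this means that $u=U_\beta u_0$. Inverting the Laplace transform, both sides being continuous in $t$, we get
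\[ \E[\Psi g(\eta(t))]=\pi(u_0\,S_tg)=\E[\Psi\,S_tg(\eta(0))]. \]
Thus $\eta$ is a stationary Markov process with marginal law $\pi$ and semigroup $(S_t)$. By (a) this determines the law of $Q$. The C-tight sequence $(Q^n)$ has a single accumulation point, and Theorem~\ref{thm:main} is proved.

\section{Checking the assumption of Theorem~\ref{thm:main}} \label{sec:checking}

In this section we prove Theorem~\ref{thm:examples}. Let $A'$ and $C'$ be the incidence matrix and the capacities of all the links of the network. These are the bottlenecks and possibly other links $l$, for which $(A'\rho)_l<C'_l$. The store-and-forward allocation and balanced fairness are defined by
\[ \widehat\Phi_{\mathrm{SF}}(z)=\prod_l\frac{C'_l}{C'_l-(A'z)_l} \quad\text{and}\quad \Phi_{\mathrm{BF}}(x)=\max_l\frac1{C'_l}\sum_rA'_{lr}\Phi_{\mathrm{BF}}(x-e_r),\quad x\neq0, \]
with $\Phi_{\mathrm{BF}}(0)=1$. The capacity constraint of link $l$ says precisely that the power series $(C'_l-(A'z)_l)\widehat\Phi(z)$ has nonnegative coefficients. So $\Phi_{\mathrm{SF}}$ satisfies all the constraints, and by induction $\Phi_{\mathrm{BF}}\le\Phi_{\mathrm{SF}}$.

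For the store-and-forward allocation and $u$ in a neighborhood of $0$,
\[ \E\,e^{-u\cdot Q^n(0)}=\frac{\widehat\Phi_{\mathrm{SF}}(\rho_ne^{-u/q_n})}{\widehat\Phi_{\mathrm{SF}}(\rho_n)}\to\prod_{l=1}^L\frac{\gamma_l}{\gamma_l+\sum_rA_{lr}\rho_ru_r}, \]
where operations on vectors are componentwise. This is~\eqref{h}. The case of balanced fairness is contained in the following result.

\begin{prop}
If there is local traffic, then~\eqref{h} holds for every balanced allocation such that $\Phi/\Phi_{\mathrm{SF}}$ is bounded.
\end{prop}

\begin{proof}
For small $s\in(0,\infty)^L$ let $z(s)=\rho-\sum_ls_le_{r(l)}$, so that $C-Az(s)=s$. The function $g(s)=\widehat\Phi(z(s))\prod_ls_l$ is positive, and it is bounded by comparison with $\widehat\Phi_{\mathrm{SF}}$. It is nonincreasing in each $s_l$, because $s_l\widehat\Phi(z(s))$ is a power series in $z(s)$ with nonnegative coefficients. So $g(s)$ has a limit in $(0,\infty)$ as $s\to0$.

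Consider first the loads $\tilde\rho_n=z(\gamma_n/q_n)$, and let $\tilde Q^n$ be the corresponding rescaled stationary vector. We have $\widehat\Phi(\tilde\rho_n)\asymp q_n^L\asymp\widehat\Phi_{\mathrm{SF}}(\tilde\rho_n)$. Hence the law of $\tilde Q^n$ is at most a constant times its store-and-forward counterpart. It is therefore tight, and its accumulation points are carried by the cone $\{(\rho_rP_r)_r:p\in\R_+^L\}$. On this cone, coordinate $r(l)$ equals $\rho_{r(l)}p_l$. For $u\in\R_+^L$, the convergence of $g$ gives
\[ \E\exp\Big(-\sum_lu_l\tilde Q^n_{r(l)}\Big)\to\prod_l\frac{\gamma_l}{\gamma_l+\rho_{r(l)}u_l}. \]
Thus $\tilde Q^n$ converges to the limit in~\eqref{h}.

The law of $Q^n(0)$ has density proportional to $e^{\delta_n\cdot\tilde Q^n}$ with respect to that of $\tilde Q^n$, where $\delta_n=q_n\log(\rho_n/\tilde\rho_n)$ is bounded. Since $A\rho_n=A\tilde\rho_n$, we have $\sum_rA_{lr}\rho_r\delta_{n,r}\to0$ for each $l$. It follows that $\delta_n\cdot\tilde Q^n\to0$ in probability, and that
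\[ \E\,e^{2\delta_n\cdot\tilde Q^n}\lesssim q_n^{-L}\,\widehat\Phi_{\mathrm{SF}}(\tilde\rho_ne^{2\delta_n/q_n})\lesssim1. \]
So $e^{\delta_n\cdot\tilde Q^n}\to1$ in $L^1$. The two laws merge in total variation, and $\widehat\Phi(\rho_n)\sim\widehat\Phi(\tilde\rho_n)$. Finally, for small $\varepsilon>0$ we have $\E\,e^{\varepsilon|Q^n(0)|}\lesssim q_n^{-L}\widehat\Phi_{\mathrm{SF}}(\rho_ne^{\varepsilon/q_n})\lesssim1$, which bounds the moments.
\end{proof}

\section{Roughness and visits to the empty state} \label{sec:paths}

In this section we prove Theorem~\ref{thm:paths}.

\subsection{Roughness}

The upper bound and the H\"older continuity follow from Lemma~\ref{lemma:tight} and Kolmogorov's criterion. For the lower bound, let $V=\E[(p_l(t)-p_l(0))^2]=2\pi(p_l(p_l-S_tp_l))$ and $f=S_tp_l\in\Dcal$. By the spectral theorem,
\[ \norm{f-p_l}^2+t\,\Ecal(f)\le V. \]
Fix $\psi\in C_c^\infty((0,\infty)^L)$ with $\pi(\psi(p))=1$, and let $X=\partial_l\psi(p)+\psi(p)(Z^K_l-\gamma_l)$. Since $\pi(Z^K_l\mid p)=0$, an integration by parts gives $\pi(p_lX)=-1$. Moreover $\norm{X}\lesssim K^{(\alpha-1)/2}$ for $K\ge1$. As $f$ is admissible, \eqref{eq:adm} with $\phi=1$ and~\eqref{eq:G} yield
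\[ 1=\pi\big((f-p_l)X\big)+\pi\big(\psi(p)\,G^K_lf\big)\lesssim V^{1/2}\big(K^{(\alpha-1)/2}+K^{(\alpha-2)/2}t^{-1/2}\big). \]
Taking $K=1/t$ gives $V\gtrsim t^{\alpha-1}$.

\subsection{Visits to the empty state}

Let $O_K=\{\eta:\eta|_K=0\}$. With $c(K)$ as in~\eqref{eq:w}, for $K\ge1$,
\[ \pi(O_K)=\prod_l\frac{\gamma_l}{c_l(K)}\asymp K^{-L(\alpha-1)}. \]

Assume first that $L(\alpha-1)\ge\alpha$. For $1\le K\le K'$,
\[ \Ecal(\one_{O_K},\one_{O_{K'}})=\nu(\theta\le K)\,\pi(O_{K'})\lesssim(K/K')^\alpha. \]
So the local function $f=j^{-1}\sum_{i=1}^j\one_{O_{2^i}}$ satisfies $\norm{f}^2+\Ecal(f)\lesssim1/j$. It equals $1$ on $O_{2^j}$. Lemma~\ref{lemma:LZ} with $\Xi=Df$ gives
\[ \P\big(\eta(t)\in O_{2^j}\text{ for some }t\in[0,T]\big)\le\E\sup_{t\le T}f(\eta(t))^2\lesssim(1+T)/j. \]
Hence $\eta$ never vanishes. By Proposition~\ref{prop:limit}(b), along the convergent subsequence and for large $n$, the counts $x^K(\eta^n(\cdot))$ and $x^K(\eta(\cdot))$ go through the same values during $[0,T]$. So the same bound applies to the upper limit of the probability that the $n$th network empties. Letting $j\to\infty$ settles this case.

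The other case rests on the following estimate. Let $\pi_K=\pi(\,\cdot\mid O_K)$.

\begin{lemma}\label{lemma:capacity}
If $L(\alpha-1)<\alpha$, then $\pi_K(f)^2\lesssim\norm{f}^2+\Ecal(f)$, uniformly in $K\ge1$ and $f\in\Dcal$.
\end{lemma}

\begin{proof}
As $\pi_K$ has a bounded density, we may assume that $f$ is local. Under $\pi_K$ the $p_l$ are independent exponential variables with parameters $c_l(K)$, and $\eta$ is Poisson with intensity $P_\xi\,\mu(d\xi)$ on $\{\theta>K\}$. Write $p_l=E_l/c_l(K)$ with $E_l$ standard exponential, and differentiate the Poisson expectation with respect to its intensity. This shows that $K\mapsto\pi_K(f)$ is absolutely continuous, with
\[ \frac{d}{dK}\pi_K(f)=-\sum_rb_rK^{\alpha-2}\,\pi_K\big(P_r\,D_{(r,K)}f\big)-\sum_l\frac{c_l'(K)}{c_l(K)}\,\pi_K\big(p_l\,G^K_lf\big). \]
We have $\pi_K(|p|^2)\lesssim K^{2-2\alpha}$, $c_l'/c_l\lesssim1/K$ and $\pi_K\lesssim K^{L(\alpha-1)}\pi$. Put $\delta=\alpha-L(\alpha-1)>0$. By the Cauchy--Schwarz inequality and~\eqref{eq:G},
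\[ \Big|\frac{d}{dK}\pi_K(f)\Big|\lesssim K^{-(1+\delta)/2}\sum_rK^{(\alpha-1)/2}\norm{D_{(r,K)}f}+K^{-1-\delta/2}\,\Ecal(f)^{1/2}. \]
By the Cauchy--Schwarz inequality again, the integral of the right side over $[1,\infty)$ is $\lesssim\Ecal(f)^{1/2}$. Since $|\pi_1(f)|\lesssim\norm{f}$, the lemma follows.
\end{proof}

Assume now that $L(\alpha-1)<\alpha$, and let $h=d\pi_K/d\pi$. Apply Lemma~\ref{lemma:capacity} to $f=U_1h$, for which $\norm{f}^2+\Ecal(f)=\pi(hf)=\pi_K(f)$. This gives $\pi(h\,U_1h)\lesssim1$. The variable $X_K=\int_0^1h(\eta(t))\,dt$ has mean $1$ and, since $\pi(h\,S_th)\ge0$,
\[ \E[X_K^2]\le2\int_0^1\pi(h\,S_th)\,dt\le2e\,\pi(h\,U_1h)\lesssim1. \]
So $\P(X_K>0)$ is bounded away from $0$. The sets $O_K$ decrease, and therefore with positive probability $\eta$ visits all of them during $[0,1]$. On this event, an accumulation point $t$ of the visiting times satisfies $\eta(t)=0$ or $\eta(t-)=0$. If only the second equality holds, then $t$ is the time of an arrival which finds $\eta$ empty. This has probability $0$, by Proposition~\ref{prop:limit}(c) and because $\pi(\eta=0)=0$. Hence $\eta$ vanishes somewhere in $[0,1]$ with positive probability.

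It remains to check that $\eta$ is ergodic. Let $f\in\Dcal$ satisfy $\Ecal(f)=0$. Then $f_K$ does not depend on $p$, by Lemma~\ref{lemma:adm}, and it does not change when a point is added to $\eta|_K$. So $f_K$ is constant for every $K$, and so is $f$. By the spectral theorem, $S_tg\to\pi(g)$ for every $g\in L^2(\pi)$, which means that $\eta$ is mixing. The ergodic theorem then shows that $\eta$ vanishes at arbitrarily large times. This completes the proof of Theorem~\ref{thm:paths}.

\begin{rem}
Since $\alpha/(\alpha-1)>2$, a network with one or two bottlenecks always empties in the limit. With three bottlenecks it empties if and only if $\alpha<3/2$. A decomposition into excursions away from the empty state, as in~\cite{LS14}, can only be attempted below the threshold, whereas Theorem~\ref{thm:main} holds on both sides of it.
\end{rem}

\end{document}
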